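\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\A}{\mathsf{A}}
\newcommand{\E}{\mathcal{E}}

\title{A Short Proof of Pareto-Optimality and Smoothness\\ in Learning-Augmented One-Max Search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In one-max search, a seller sees prices one at a time and may accept only one of them. Given a prediction of the highest price, the seller would like the best trade-off between \emph{consistency} and \emph{robustness}, together with a guarantee that is \emph{smooth} in the prediction error. Benomar, Croissant, Perchet and Angelopoulos proved that a family of deterministic threshold algorithms achieves both. We give a short proof of their theorem, for the whole family and with the same exponent. The graph of each threshold lies in a triangle and the inequalities it must satisfy are convex, so only three points need checking. We also give short proofs of their lower bounds and their additive guarantee. Finally, the boundary of the convex region provides a threshold that meets their multiplicative lower bound in the range where they left a gap.
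\end{abstract}

\section{Introduction}

A learning-augmented algorithm receives, along with its input, a prediction that may be wrong \citep{LV,PSK}. It is judged by its performance when the prediction is exact (\emph{consistency}), by its performance when the prediction is arbitrary (\emph{robustness}), and by how gradually it passes from one to the other (\emph{smoothness}).

One-max search is a basic test of whether these goals are compatible. A seller must irrevocably pick one price from a sequence in $[1,\theta]$, helped by a prediction $y$ of the maximum $p^*$. \citet{Sun} found the Pareto front of consistency and robustness, but their algorithm is \emph{brittle}: an arbitrarily small error can reduce it to its worst-case ratio \citep{BP}. \citet{BCPA} removed this defect. Their main theorem gives deterministic algorithms $\A_r^\rho$ that lie on the Pareto front and whose guarantee decays as a power of the multiplicative error.

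Their proof follows the piecewise definition of the algorithms. It uses a characterisation of Pareto-optimal thresholds, a calculus lemma on ratios of powers, and a corollary applying that lemma to the pieces. It then treats four ranges of the prediction, each with two subcases. This suggests a question: \emph{is there a single reason why all these algorithms are at once consistent, robust and smooth?}

\subsection{Main contributions}

We show that convexity is such a reason. Our proof of the main theorem of \citet{BCPA}, stated here as Theorem~\ref{thm:main}, checks one system of convex inequalities at the vertices of a triangle. The theorem then follows in a few lines, according to whether the algorithm sells or not. The proof needs no auxiliary lemma, no differentiation and no computation with the coefficients of the threshold. Its only tools are the convexity of a power function and the weighted AM--GM inequality.

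The remaining results are complements, on which the main proof does not rely. We derive the lower bounds of \citet{BCPA} from sequences of two prices, and we shorten their analysis of the additive error. We also settle the optimal exponent for robustness $r>\theta^{-2/3}$, which they left open (Theorem~\ref{thm:power}). We do not revisit their stochastic analysis or their experiments.

\subsection{Related work}

\paragraph{Pareto-optimal algorithms.}
\citet{Elenter} identified brittleness in one-way trading, and designed algorithms to meet a prescribed performance profile. Our reading of a guarantee as a set of constraints on the threshold is in the same spirit. \citet{BP} obtain smoothness by randomisation, at a cost in consistency and robustness.

\paragraph{One-max search.}
Threshold algorithms, and their analysis according to whether the threshold is reached, are classical \citep{EY,EFKT}. For a predicted maximum, \citet{AKZ} give error-dependent bounds, \citet{ADM} select thresholds by decision-theoretic criteria, and \citet{LCL} study prediction-specific and error-tolerant guarantees. Our lower-bound proofs examine the decision on the first price, as those of \citet{AKZ} do.

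\paragraph{The original proof.}
The proof of \citet{BCPA} is the only earlier proof of Theorem~\ref{thm:main} that we know of, and we keep several of its ingredients. The linear inequalities in \eqref{eq:region} occur in their Theorem~3.1. The nonlinear one occurs in their Corollary~B.2, whose proof reduces each affine piece to its endpoints by a derivative computation and uses an equivalent of \eqref{eq:amgm}. Our contribution is to observe that these inequalities define a convex subset of the plane, so that all the pieces, and all three guarantees, can be handled together.

\section{Preliminaries}

Fix $\theta>1$. Prices $p=(p_1,\dots,p_n)\in[1,\theta]^n$ arrive in order, and $p^*=\max_i p_i$. An algorithm $\A$ knows $\theta$ and a prediction $y\in[1,\theta]$, and must accept or reject each price on arrival. Its payoff $\A(p,y)$ is the one price it accepts, or $1$ if it accepts none. For $\Phi:[1,\theta]\to[1,\theta]$, the threshold algorithm $\A_\Phi$ accepts the first price that is at least $\Phi(y)$.

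An algorithm is \emph{$r$-robust} if $\A(p,y)/p^*\ge r$ for all $p$ and $y$, and \emph{$c$-consistent} if $\A(p,p^*)/p^*\ge c$ for all $p$. \citet{Sun} showed that the Pareto front for deterministic algorithms is $c=1/(r\theta)$, with $r\in[\theta^{-1},\theta^{-1/2}]$. This explains the term \emph{Pareto-optimal}, but no proof below uses it. The multiplicative and additive errors are
\[
\E(p^*,y)=\min\Big(\frac{p^*}{y},\frac{y}{p^*}\Big)\in(0,1],
\qquad \eta(p^*,y)=|p^*-y|.
\]

Throughout, we fix $r\in[\theta^{-1},\theta^{-1/2}]$ and write
\[
a=r\theta,\qquad b=\frac1r,\qquad k=\frac{\ln\theta}{\ln(r\theta)}-2 .
\]
Thus $1\le a\le b$ and $ab=\theta$. If $a>1$, then $k\ge0$ and $a^k=b/a$. If $a=1$, we set $k=\infty$.

\section{Pareto-Optimality and Smoothness by Convexity}\label{sec:main}

We first recall the algorithms and describe the triangle. We then prove the main theorem, discuss the optimality of its exponent, and turn to the additive error.

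Let $\varphi$ be the affine function with $\varphi(a)=a$ and $\varphi(\theta)=b$. For $\rho\in[0,1]$, let $z_\rho=(1-\rho)b+\rho\theta$. The algorithm $\A_r^\rho$ of \citet{BCPA} uses the threshold $\Phi_r^\rho$ that equals $a$ on $[1,a]$ and then follows the broken line through\footnote{The third line of the displayed definition in their arXiv version has a misprint: as printed, it can exceed $1/r$. We use the affine piece with the endpoint values that appear in their proof of Corollary~B.2. It also agrees with their formula for $\Phi_r^1$.}
\[
(a,a),\qquad (b,\varphi(b)),\qquad (z_\rho,b),\qquad(\theta,b).
\]
For $\rho=0$ the middle segment is vertical, and $\Phi_r^0(b)=b$; this is the threshold of \citet{Sun}. For $\rho=1$ we have $\Phi_r^1=\max(a,\varphi)$.

The second point lies on the segment joining the first to the last. Hence the broken line lies in the (possibly degenerate) triangle
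\[
\Delta=\operatorname{conv}\{(a,a),\ (z_\rho,b),\ (\theta,b)\},
\]
shown in Figure~\ref{fig:triangle}. This is all we will use about it.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=0.45cm,y=0.42cm]
\fill[gray!20] plot[domain=2:8,variable=\t] ({\t*sqrt(sqrt(\t/2))},{\t}) -- (16,8) -- (4,2) -- cycle;
\draw[->] (0,0) -- (18,0) node[right] {$x$};
\draw[->] (0,0) -- (0,9.5) node[above] {$T$};
\draw[dashed] (2,2) -- (12,8) -- (16,8) -- cycle;
\draw[very thick] (2,2) -- (8,4.571) -- (12,8) -- (16,8);
\fill (2,2) circle (2pt) node[below] {$(a,a)$};
\fill (12,8) circle (2pt) node[above] {$(z_\rho,b)$};
\fill (16,8) circle (2pt) node[above] {$(\theta,b)$};
\end{tikzpicture}
\caption{The threshold (bold), the triangle $\Delta$ (dashed) and the convex region \eqref{eq:region} (shaded), for $\theta=16$, $r=1/8$ and $\rho=1/2$.}
\label{fig:triangle}
\end{figure}

\subsection{Multiplicative error $\E$}

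To include the extreme parameter values, we read $k/0$ as $\infty$ if $k>0$ and as $0$ if $k=0$. We read $\E^\infty$ as $1$ if $\E=1$ and as $0$ otherwise.

\begin{theorem}[{\citealp[Theorem~3.2]{BCPA}}]\label{thm:main}
For every $\rho\in[0,1]$, every price sequence $p$ and every prediction $y$,
\[
\frac{\A_r^\rho(p,y)}{p^*}\ \ge\ \max\Big(r,\ \frac1{r\theta}\,\E(p^*,y)^{s}\Big),
\qquad\text{where } s=\max\Big(1,\frac k\rho\Big).
\]
In particular, $\A_r^\rho$ is $r$-robust and $1/(r\theta)$-consistent.
\end{theorem}

\begin{proof}
Let $T=\Phi_r^\rho(y)$ and $x=\max(y,a)$, so that $(x,T)\in\Delta$. Suppose that $s$ is finite. We claim that every point $(x,T)$ of $\Delta$ satisfies
\begin{equation}\label{eq:region}
a\le T\le b,\qquad T\,(T/a)^{1/s}\le x\le aT .
\end{equation}
Since $T\mapsto T^{1+1/s}$ is convex, these inequalities define a convex set, and it suffices to check the vertices. The vertex $(a,a)$ is immediate. At the other two, $T=b$ and $x\in\{z_\rho,\theta\}$, and $k/s\le\rho$ together with AM--GM gives
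\begin{equation}\label{eq:amgm}
b\,(b/a)^{1/s}=b\,a^{k/s}\le b\,a^{\rho}=b^{1-\rho}\theta^{\rho}\le z_\rho\le\theta=ab .
\end{equation}
This proves the claim.

If $p^*\ge T$, the ratio is at least $T/p^*$. By \eqref{eq:region}, this is at least $a/\theta=r$, and also at least $y/(ap^*)\ge\E/a\ge\E^s/a$.

If $p^*<T$, the ratio is $1/p^*>1/T\ge1/b=r$. Moreover $\E\le T/x$: either $y\le a$ and $T/x=1$, or $y=x$ and $\E\le p^*/y<T/x$. So \eqref{eq:region} gives $\E^s\le(T/x)^s\le a/T$, that is, $1/T\ge\E^s/a$.

The same argument covers $s=\infty$. The second part of \eqref{eq:region} becomes $T\le x\le aT$, which is clear at the vertices. The last step, $\E^\infty\le a/T$, holds because either $T=a$ or $\E<T/x\le1$.
\end{proof}

For the rest of the paper we assume $r>1/\theta$, so that $a>1$ and $k$ is finite. The best exponent in Theorem~\ref{thm:main} is $\max(1,k)$, reached at $\rho=1$. The next result, proved in Appendix~\ref{app:lower}, shows that no exponent below $k$ is possible.

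\begin{theorem}[{\citealp[Theorem~3.3]{BCPA}}]\label{thm:lower}
Let $u\in\mathbb R$. If a deterministic algorithm $\A$ satisfies $\A(p,y)/p^*\ge\E(p^*,y)^u/(r\theta)$ for all $p$ and $y$, then $u\ge k$.
\end{theorem}

The two theorems leave a gap when $k<1$, that is, when $r>\theta^{-2/3}$. Figure~\ref{fig:triangle} suggests how to close it: take as threshold the curved boundary of the region, with $s$ replaced by $k$. The proof is in Appendix~\ref{app:power}.

\begin{theorem}\label{thm:power}
Let $\Psi(y)=\max\big(a,(ay^k)^{1/(k+1)}\big)$. For all $p$ and $y$,
\[
\frac{\A_\Psi(p,y)}{p^*}\ \ge\ \max\Big(r,\ \frac1{r\theta}\,\E(p^*,y)^{k}\Big).
\]
Hence $k$ is the optimal exponent for every $r\in(\theta^{-1},\theta^{-1/2}]$.
\end{theorem}

A new threshold is needed for this. Take $\theta=32$ and $r=1/8$, so that $k=1/2$ and $\Phi_r^1(25)=7$. With $y=25$ and $p=(7,32)$, algorithm $\A_r^1$ has ratio $7/32$, whereas Theorem~\ref{thm:power} guarantees $\sqrt{50}/32$.

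\subsection{Extension to the additive error $\eta$}

For the additive error, the relevant inequalities are affine, and it is enough to compare them at $a$ and $\theta$. Appendix~\ref{app:additive} proves the following in this way.

\begin{theorem}[{\citealp[Theorem~3.4]{BCPA}}]\label{thm:additive}
Let
\[
\beta^*=\frac{1-r^2\theta}{r\theta}\max\Big(\frac1{1-r},\frac1{r\theta-1}\Big).
\]
If $\beta\ge0$ and a deterministic algorithm $\A$ satisfies
\begin{equation}\label{eq:additive}
\frac{\A(p,y)}{p^*}\ \ge\ \max\Big(r,\ \frac1{r\theta}-\beta\,\frac{\eta(p^*,y)}{p^*}\Big)
\qquad\text{for all $p$ and $y$,}
\end{equation}
then $\beta\ge\beta^*$. Conversely, $\A_r^1$ satisfies \eqref{eq:additive} with $\beta=\beta^*$.
\end{theorem}

\section{Conclusion}

In one-max search, consistency, robustness and smoothness all follow from one convex constraint on the pair formed by the prediction and the threshold. This reduces the theorem of \citet{BCPA} to a check at three points, and the boundary of the constraint gives the optimal exponent. It would be interesting to know whether a similar convexity holds for the vectors of thresholds used in multi-unit search \citep{Lee}.

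\appendix
\part*{Appendices}

\section{Complements on the Multiplicative Error}

\subsection{Lower bound on smoothness}\label{app:lower}

The lower bounds use sequences of two prices. Appending prices equal to $1$ extends them to any length $n\ge2$.

\begin{lemma}\label{lem:two}
Let $\A$ be deterministic and $1/a$-consistent.
\begin{enumerate}
\item[(i)] If $1\le q<b$, then $\A((q,1),\theta)=1$.
\item[(ii)] If $a<q\le\theta$, then $\A((q,\theta),q)=q$.
\end{enumerate}
\end{lemma}

\begin{proof}
The decision on the first price does not depend on the second. In (i), $\A$ must reject $q$ under the prediction $\theta$, since otherwise its ratio on $(q,\theta)$ would be $q/\theta<1/a$. In (ii), $\A$ must accept $q$ under the prediction $q$, since otherwise its ratio on $(q,1)$ would be $1/q<1/a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Taking $y=p^*$ shows that $\A$ is $1/a$-consistent. By Lemma~\ref{lem:two}(i), $1/q\ge(q/\theta)^u/a$ for all $q\in[1,b)$. Letting $q\uparrow b$ gives $a^u\ge b/a=a^k$, so $u\ge k$.
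\end{proof}

\subsection{A threshold with the optimal exponent}\label{app:power}

\begin{proof}[Proof of Theorem~\ref{thm:power}]
Let $T=\Psi(y)$, $x=\max(y,a)$ and $\gamma=k/(k+1)$, so that $0\le\gamma\le\min(1,k)$. We have $T^{k+1}=ax^k$, and $b^{k+1}=a\theta^k$ because $b=a^{k+1}$. Dividing gives $T=b\,(x/\theta)^\gamma$. In particular $a\le T\le b$.

If $p^*\ge T$, the ratio is at least $T/p^*\ge a/\theta=r$, and
\[
\frac{T}{p^*}=\frac1a\Big(\frac{x}{p^*}\Big)^{\gamma}\Big(\frac{\theta}{p^*}\Big)^{1-\gamma}
\ge\frac{\E^\gamma}{a}\ge\frac{\E^k}{a}.
\]
If $p^*<T$, the ratio exceeds $1/T\ge r$. As in the proof of Theorem~\ref{thm:main}, $\E\le T/x$, so $\E^k\le(T/x)^k=a/T$ and $1/T\ge\E^k/a$. Optimality follows from Theorem~\ref{thm:lower}.
\end{proof}

\section{Additive Prediction Error}\label{app:additive}

\begin{proof}[Proof of Theorem~\ref{thm:additive}]
Since $(1-r^2\theta)/(r\theta)=(b-a)/\theta$, we have $\beta^*=\max(\beta_1,\beta_2)$, where
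\[
\beta_1=\frac{b-a}{\theta-a},\qquad \beta_2=\frac{b-a}{a(\theta-b)} .
\]
Note that $\beta_1$ is the slope of $\varphi$. Condition \eqref{eq:additive} says that $\A$ is $r$-robust and that
\begin{equation}\label{eq:loss}
\frac{p^*}{a}-\A(p,y)\le\beta\,|p^*-y|\qquad\text{for all $p$ and $y$.}
\end{equation}

\emph{Guarantee for $\A_r^1$.} Robustness is part of Theorem~\ref{thm:main}. If $p^*\le a$, the left side of \eqref{eq:loss} is at most $0$. So let $p^*>a$, and let $T=\max(a,\varphi(y))$.

Suppose $p^*\ge T$. The affine inequality $t/a\le\varphi(t)$ holds at $t=a$ and $t=\theta$, hence at $t=p^*$. The left side of \eqref{eq:loss} is therefore at most $\varphi(p^*)-\varphi(y)\le\beta_1|p^*-y|$.

Suppose $p^*<T$. Then $T>a$, so $T=\varphi(y)$. The affine functions $\varphi(t)/a-1$ and $\beta_2(t-\varphi(t))$ agree at $t=a$ and $t=\theta$, hence everywhere. The left side of \eqref{eq:loss} is therefore
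\[
\frac{p^*}{a}-1\le\frac Ta-1=\beta_2(y-T)\le\beta_2|p^*-y| .
\]

\emph{Lower bound.} An algorithm satisfying \eqref{eq:loss} is $1/a$-consistent. Lemma~\ref{lem:two}(i) gives $q/a-1\le\beta(\theta-q)$ for $q\in[1,b)$, and letting $q\uparrow b$ yields $\beta\ge\beta_2$. Lemma~\ref{lem:two}(ii) gives $b-q\le\beta(\theta-q)$ for $q\in(a,\theta]$, and letting $q\downarrow a$ yields $\beta\ge\beta_1$.
\end{proof}

\end{document}
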